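# Geometric Knapsack for Fat Objects: Approximation Schemes and a Tight Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The geometric knapsack problem asks for a most profitable subset of given objects that can be packed without overlap into the $d$-dimensional unit cube. Acharya et al. [ICALP 2024] gave a PTAS for spheres and for a class of polygons with obtuse angles, and asked whether all fat convex objects admit one. For constant $d$ and objects of constant description complexity, we prove the following without resource augmentation:

- There is a PTAS for scaled copies of any constant number of star-shaped bodies, with or without rotations.
- There is a $(1+1/e+\varepsilon)$-approximation for arbitrary fat convex objects, with or without rotations.
- Under translations, fat convex objects admit no PTAS in any dimension $d\ge2$, and for every $d\ge4$ the constant $1+1/e$ is optimal, unless P = NP.

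The exact threshold for $d\in\{2,3\}$ remains open.

## 1 Introduction

How spheres, cubes and other bodies fit into a container is an old question in geometry, and it has algorithmic counterparts in cutting and loading. A basic one is the *geometric knapsack problem*. We are given $n$ objects in $\mathbb R^d$ with profits, and we want to pack a subset of maximum profit into $K=[0,1]^d$.

The problem is NP-hard already for disks [9]. For fat convex objects it is well understood if the knapsack may be enlarged by a factor of $1+\varepsilon$ [1, 5]. Without such resource augmentation, polynomial time approximation schemes (PTASs) are known for particular shapes, for two different reasons.

Spheres [1, 5] and certain obtuse polygons [1] cannot reach into the corners of $K$, and the unused space can stand in for the augmentation. Axis-parallel hypercubes can fill $K$ almost completely, but their gaps are rectilinear, and Jansen et al. [14] analyze them directly.

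Neither argument covers squares that may be rotated by arbitrary angles, or a mixture of squares, triangles and disks. There, the large objects can leave thin irregular gaps, and small objects in these gaps may carry much of the profit. Acharya et al. [1] left the case of general fat convex objects open. We therefore ask:

> *Which fat objects admit a PTAS, and what is the best ratio for the others?*

### 1.1 Our contribution

Our first result is a PTAS for all fat objects, convex or not, of bounded *width*. This means that for some constant $k$, among any $k+1$ input objects one fits inside another (Theorem 7). It covers scaled copies of any $k$ star-shaped bodies, with or without rotations. The PTASs for spheres [1, 5] and hypercubes [14] concern special cases with $k=1$.

Our second result is a $(1+1/e+\varepsilon)$-approximation for fat convex objects that may all have different shapes (Theorem 10). The same argument gives a PTAS for unit profits, and for every class whose large members necessarily leave a gap (Corollary 11). The latter includes the polygons of [1], now also with rotations.

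Our third result shows that these are the limits for translations. Fat convex objects admit no PTAS for any $d\ge2$ unless P = NP (Theorem 12), which answers the question of [1] negatively. In the plane, it suffices to add **a single axis-parallel square** to the class of polygons for which [1] gives a PTAS. For every $d\ge4$, no ratio below $1+1/e$ is achievable for all constant bounds on fatness and description complexity (Theorem 14).

Our algorithms output exact packings with algebraic coordinates. For polytopes under translations the coordinates are rational.

### 1.2 Our techniques

All our algorithms use one subroutine. It guesses a constant number of profitable objects and packs further objects around them, without analyzing the shape of the gaps.

The gaps may be exponentially thin, so a global grid would have too many cells. We show that the remaining objects can be moved close to polynomially many *anchors*, which depend semi-algebraically on the positions of the guessed objects. With grids attached to the anchors, only polynomially many placements of the guessed objects behave differently, and we try them all.

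We then pack the size classes in decreasing order, rounding a configuration LP for each. We always use slightly less volume than the optimum, and a counting argument shows that our earlier choices then do not harm later classes. The rounding loses a factor of $1-1/e$ in general, and almost nothing if each object has many copies.

Several ingredients are known. Hierarchical grids and real algebraic geometry were used for circle packing in [19, 1, 5]. We guess profit vectors as in [6] and group objects in the style of [17]. The $1-1/e$ analysis is that of [12], and making room by dropping a large object appears in [13].

In our hardness proofs, one large object leaves only narrow channels. In the plane, we encode labels by exponentially small slopes. For $d\ge4$, we encode the cliques of a graph by perturbing a family of pairwise touching polytopes.

### 1.3 Other related work

Dell'Arriva, de Oliveira Silva and Miyazawa [8] recently gave an asymptotic PTAS for *bin packing* of polygonal regions under translations. They assume bounded containment width, and our notion of width is theirs, extended to rotations. In that setting, the objects discarded during rounding can go into extra bins, which a knapsack does not have. Chagas et al. [5] remarked that their sphere PTAS extends to objects that are guaranteed to leave unused volume. Corollary 11(ii) is a version of this remark with arbitrarily many shapes.

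Without fatness, the knapsack problem is APX-hard for three-dimensional boxes [7]. Merino and Wiese [18] gave constant-factor approximations with rotations, in polynomial time for triangles and in quasi-polynomial time for convex polygons. Kar, Khan and Wiese [16] gave a PTAS for rectangles with unit profits and $90^\circ$ rotations.

### 1.4 Organization of this paper

Section 2 develops the subroutine. Section 3 treats objects of bounded width, and Section 4 treats arbitrary fat convex objects. Section 5 proves the lower bounds, and Section 6 lists open problems.

## 2 Packing around a Constant Number of Objects

Let $d\ge2$, $f$ and $b$ be constant integers. An *object* is a bounded open set $P\subset\mathbb R^d$ with two properties:

- It is given as a Boolean combination of at most $b$ polynomial inequalities of degree at most $b$ with rational coefficients.
- It is *$f$-fat*: for some $r$, it contains a ball of radius $r$ and lies in a ball of radius $fr$.

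We identify balls and polytopes with their interiors, and take $f,b$ large enough that cubes are objects. Input objects have positive rational profits $w(P)$.

We treat two variants at once, in which a *motion* is either any translation or any rigid motion. A *placement* of $P$ is its image under a motion. A *packing* consists of pairwise disjoint placements inside the container, and $\mathrm{OPT}$ denotes an optimal packing. To *guess* a quantity means to try all its values and keep the best feasible outcome. We assume $\varepsilon\le1/10$ and $1/\varepsilon\in\mathbb N$.

The *size* $s(P)$ is the least power of two that is at least the diameter of $P$. Thus $P$ contains a ball of radius $s(P)/(4f)$. Every placement of $P$ therefore contains an axis-parallel cube of side $\varphi s(P)$, where $\varphi:=1/(2fd)$.

Call a first-order formula over the reals *short* if it has constant length when each coefficient counts as one symbol. We use the following standard consequences of quantifier elimination and of sampling sign conditions.

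**Fact 1** ([4]).

(a) A set defined by a short formula with real coefficients is semi-algebraic and has $O(1)$ connected components.

(b) Given polynomially many short formulas with rational coefficients and the same free variables, one can compute in polynomial time a list of points realizing every combination of truth values that occurs. The coordinates are algebraic of constant degree. They can be taken rational if all formulas are linear.

In particular, we can compute sizes, and we can find a packing of $O(1)$ given objects if one exists. All grids below consist of open axis-parallel cubes.

**Lemma 2.** There is a constant $C_0=C_0(d,f,b)$ such that, in any grid of side $c\le s(P)$, the cubes meeting the boundary of a placement of $P$ have total volume at most $C_0\,(c/s(P))\operatorname{vol}(P)$.

*Proof.* The boundary lies in the zero set of a nonzero polynomial of degree at most $b^2$. By Wongkew's theorem [21], the part of this set inside a ball of radius $\lambda$ has a $\sigma$-neighborhood of volume $O(\sigma\lambda^{d-1})$ for $\sigma\le\lambda$. Take $\sigma=\sqrt d\,c$ and $\lambda=\sqrt d\,s(P)$, and use $\operatorname{vol}(P)\ge(\varphi s(P))^d$. ∎

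Fix a power of two $R\ge\max\{C_0/\varepsilon,1/\varepsilon,1/\varphi\}$. In any grid of side at most $s(P)/R$,

$$\operatorname{vol}(\text{cubes meeting }P)\le(1+\varepsilon)\operatorname{vol}(P),\qquad \operatorname{vol}(\text{cubes inside }P)\ge(1-\varepsilon)\operatorname{vol}(P).\tag{1}$$

We define constants that depend only on $d,f,b,\varepsilon$:

$$q:=(R^{1+2/\varepsilon}/\varphi)^d,\qquad B:=q/\varepsilon^2,\qquad \Gamma_0:=2+1/\varepsilon^2,\qquad \Gamma:=8\Gamma_0(R/\varphi)^d.$$

The rest of this section proves the following theorem.

**Theorem 3.** Let $\mathcal S$ be a set of $O(1)$ objects. Let $\mathcal T$ be a multiset of $n$ objects with profits at most $w_{\max}$, divided into *types*, where type $\tau$ consists of $n_\tau$ identical copies. Assume one of the following:

- $n_\tau=1$ for all $\tau$, in which case put $\rho:=1-1/e$;
- $n_\tau\ge B$ for all $\tau$, in which case put $\rho:=1$.

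If $\mathcal S\cup\mathcal T^*$ can be packed into $K$ for some unknown $\mathcal T^*\subseteq\mathcal T$, then in polynomial time we can compute a packing of $\mathcal S\cup\mathcal T'$ with $\mathcal T'\subseteq\mathcal T$ and

$$w(\mathcal T')\ge(\rho-O(\varepsilon))\,w(\mathcal T^*)-(\Gamma+1)w_{\max}.$$

The constant in $O(\varepsilon)$ depends only on $d$.

### 2.1 Defining the levels

We modify a packing of $\mathcal S\cup\mathcal T^*$, called the *reference packing*. If $|\mathcal T^*|\le\Gamma+1$, it suffices to pack $\mathcal S$. Otherwise, delete the $\Gamma+1$ largest objects of $\mathcal T^*$. We guess the size of the smallest deleted object, rescale the instance so that this size is $1$, and discard all larger types.

Each deleted object leaves an empty cube of side $\varphi$. We add one of these cubes to $\mathcal S$. It holds all objects of $\mathcal T$ of size at most $\varphi/n$ side by side, so we pack them there and remove them from $\mathcal T$ and $\mathcal T^*$. The other $\Gamma$ cubes stay in the reference packing as *spare cubes*. The algorithm does not pack them; their volume will pay for its rounding errors.

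For $j\ge0$, *band* $j$ consists of the sizes in $(R^{-2j-2},R^{-2j}]$. For some $a\in\{1,\dots,1/\varepsilon\}$, the bands $a,a+1/\varepsilon,a+2/\varepsilon,\dots$ carry at most an $\varepsilon$-fraction of $w(\mathcal T^*)$. We guess $a$ and discard these bands.

The maximal runs of remaining bands are the *levels* $1,\dots,L$. Only sizes above $\varphi/n$ matter, so $L=O(\log n)$. Let $c_\ell$ be $R$ times the upper end of the size range of level $\ell$. Then:

- $c_1=R$, each $c_\ell>\varphi/n$, and $\sum_\ell c_\ell^d\le2R^d$.
- Objects of level $\ell$ have size in $(c_\ell R^{-1-2/\varepsilon},c_\ell/R]$. Hence a cube of side $c_\ell$ holds at most $q$ of them.
- For $\ell\ge2$, all objects of earlier levels and all spare cubes have size at least $Rc_\ell$.

### 2.2 Placing the objects in $\mathcal S$

In this subsection, distances are $\ell_\infty$-distances. A choice of motions for $\mathcal S$ is a vector $\theta$ of $O(1)$ reals. Let $F(\theta)$ be $K$ minus the resulting placements, and let $\theta^*$ be the choice in the reference packing.

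For each type $P$, and for the spare cube, fix a rational point $o_P\in P$ and define

$$Z_P(\theta):=\{g(o_P): g\text{ is a motion with }g(P)\subseteq F(\theta)\}.$$

This set is compact, because $K$ is compact and objects are open. An *anchor* of $P$ is a point of $Z_P(\theta)$ that is the lexicographic minimum of $Z_P(\theta)$ in some neighborhood of itself.

Every connected component of $Z_P(\theta)$ contains an anchor, namely its lexicographic minimum. Each anchor is the minimum of $Z_P(\theta)$ in some open rational box, so there are only countably many anchors. They are defined by a short formula, so by Fact 1(a) there are $O(1)$ of them. We give the $j$-th anchor of $P$ in lexicographic order the *name* $(P,j)$. The statement "$z$ is the anchor named $(P,j)$" is a short formula in $z$ and $\theta$.

**Lemma 4.** Let $\Lambda:=4n+1$. Without changing $\theta^*$, the reference packing can be rearranged so that every object outside $\mathcal S$, including the spare cubes, lies within distance $\Lambda$ of some anchor.

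*Proof.* There are at most $n$ such objects, each of diameter at most $1$. We process them one at a time. Let $g(P)$ be the current one, let $Y$ be the component of $Z_P(\theta^*)$ containing $g(o_P)$, and let $z\in Y$ be an anchor. If $g(o_P)$ is within distance $4n$ of $z$, we do nothing.

Otherwise, the connected set $Y$ contains points at distances $4,8,\dots,4n$ from $z$. They give $n$ placements of $P$ in $F(\theta^*)$ at mutual distance at least $2$. Each of the at most $n-1$ other objects meets at most one of these placements. We move $P$ to one that is unobstructed. ∎

Join two anchors if their distance is at most $2(\Lambda+R)$. The components of this graph are the *clusters*, and the anchor with the first name in a cluster is its *leader*.

For each level $\ell$ we guess a shift $h_\ell\in\{0,\dots,1/\varepsilon-1\}$. For each cluster, take the grid of side $c_\ell$ that has a vertex at the leader plus $h_\ell\varepsilon c_\ell(1,\dots,1)$. Its cubes that contain a point within distance $\Lambda$ of an anchor of the cluster are the *cells* of level $\ell$.

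Cells of different clusters are disjoint, even across levels. A cell is named by its leader, its level and its integer grid position. Clusters have polynomially bounded diameter and $c_\ell>\varphi/n$, so there are only polynomially many possible names.

A *configuration* of level $\ell$ is a submultiset of $\mathcal T$ consisting of at most $q$ objects of level $\ell$. It is *feasible* for a cell $Q$ if it can be packed into $Q\cap F(\theta)$. Each of the following statements is a short formula in $\theta$, and there are polynomially many of them:

- $\theta$ is a packing of $\mathcal S$;
- a named anchor exists;
- two named anchors are joined;
- a named grid cube has a point within distance $\Lambda$ of a named anchor;
- a given configuration is feasible for a named grid cube.

By Fact 1(b), we can guess a point $\theta$ at which all these statements have the same truth values as at $\theta^*$. We place $\mathcal S$ according to $\theta$. The cells for $\theta$ and for $\theta^*$ have the same names and the same feasible configurations, and we identify them by name.

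Let $\mathcal T^*_\ell$ be the objects of level $\ell$ in the reference packing, and let $\mathcal T^\circ_\ell$ be those that lie inside a cell of level $\ell$. An object of diameter at most $\varepsilon c_\ell$ is cut by the grid of its cluster for at most $d$ of the $1/\varepsilon$ shifts. By Lemma 4, the right shifts therefore give $w(\mathcal T_\ell^\circ)\ge(1-d\varepsilon)w(\mathcal T_\ell^*)$.

Finally, guess a power of two $\Pi$ with $\Pi\le w(\mathcal T^*)<2\Pi$. For each $\ell$, guess $\pi_\ell$, the value $w(\mathcal T^\circ_\ell)$ rounded down to a multiple of $\varepsilon\Pi/L$. Then

$$\sum_\ell\pi_\ell\ge(1-(d+1)\varepsilon)\,w(\mathcal T^*).\tag{2}$$

There are $2^{O(L/\varepsilon)}=n^{O(1)}$ possibilities for the vectors $(h_\ell)$ and $(\pi_\ell)$.

### 2.3 Placing the remaining objects

Let $v(P)$ be the total volume of the cubes meeting $P$ in a fixed grid of side $s(P)/R$. We can compute it, and (1) gives $\operatorname{vol}(P)\le v(P)\le(1+\varepsilon)\operatorname{vol}(P)$. For a configuration $C$, we write $v(C)$ and $w(C)$ for the sums over its objects, and $n_\tau(C)$ for its number of copies of $\tau$.

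**Algorithm.** We process the levels $\ell=1,\dots,L$ in order. A cell of level $\ell$ is *free* if it meets no object that we placed at an earlier level. We solve the following LP, which has a variable $x_{Q,C}\ge0$ for each free cell $Q$ and each configuration $C$ feasible for $Q$, including the empty one:

$$\begin{aligned}\min\ &\textstyle\sum_{Q,C}v(C)\,x_{Q,C}\\ \text{s.t. }&\textstyle\sum_Cx_{Q,C}=1&&\text{for all }Q,\\&\textstyle\sum_{Q,C}n_\tau(C)\,x_{Q,C}\le(1-\varepsilon)n_\tau&&\text{for all }\tau,\\&\textstyle\sum_{Q,C}w(C)\,x_{Q,C}\ge(1-5\varepsilon)\pi_\ell.\end{aligned}$$

We round the solution by the next lemma, which is proved in Section 2.4, and pack each selected configuration into its cell using Fact 1. Each placement is computed from $\theta$ alone, so algebraic degrees do not accumulate.

**Lemma 5.** From an LP solution of value $V$, we can compute in polynomial time a feasible configuration for each free cell such that, in total, at most $n_\tau$ copies of each type $\tau$ are used, the volume is at most $(1+\varepsilon)V+\Gamma_0c_\ell^d$, and the profit is at least $(\rho-7\varepsilon)\pi_\ell$.

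It remains to show that our earlier choices never make the LP infeasible.

**Lemma 6.** For the correct guesses, the LP of each level $\ell$ has a solution of value at most $(1-5\varepsilon)(1+\varepsilon)\operatorname{vol}(\mathcal T_\ell^*)$.

*Proof.* We use induction on $\ell$. It suffices to distribute $\mathcal T^\circ_\ell$ over the free cells in feasible configurations. We can then scale this assignment by $1-5\varepsilon$ and put the remaining weight on empty configurations. For $\ell=1$, all cells are free and the reference packing provides the assignment.

Let $\ell\ge2$ and $U:=\sum_{j<\ell}\operatorname{vol}(\mathcal T_j^*)$. Let $\mathcal N$ be the set of non-free cells of level $\ell$. By induction and Lemma 5, our earlier objects have total volume at most $(1+\varepsilon)^2(1-5\varepsilon)U+2\Gamma_0R^d$. Each of them meets cells of only one cluster. So (1) gives

$$|\mathcal N|\,c_\ell^d\le(1+\varepsilon)^3(1-5\varepsilon)U+4\Gamma_0R^d\le(1-\varepsilon)U+4\Gamma_0R^d.$$

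Let $\mathcal I$ be the set of cells of level $\ell$ that, in the reference packing, lie inside a spare cube or inside an object of an earlier level. By Lemma 4 and (1),

$$|\mathcal I|\,c_\ell^d\ge(1-\varepsilon)(U+\Gamma\varphi^d)\ge(1-\varepsilon)U+4\Gamma_0R^d.$$

Hence $|\mathcal N|\le|\mathcal I|$. The set $\mathcal U$ of cells containing objects of $\mathcal T_\ell^\circ$ is disjoint from $\mathcal I$. Therefore

$$|\mathcal U\cap\mathcal N|\le|\mathcal N|-|\mathcal N\cap\mathcal I|\le|\mathcal I\setminus\mathcal N|.$$

We can thus move the contents of each cell in $\mathcal U\cap\mathcal N$ to its own cell in $\mathcal I\setminus\mathcal N$. For $\theta^*$, the cells of $\mathcal I$ lie entirely in $F(\theta^*)$, so the moved configurations are feasible for them. They are then also feasible for $\theta$. ∎

Lemmas 5 and 6 and inequality (2), together with the losses in Section 2.1, prove Theorem 3.

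### 2.4 Proof of Lemma 5

Write $c:=c_\ell$. Let each free cell $Q$ independently draw a configuration $C_Q$ according to $x$. Put $N_\tau:=\sum_Qn_\tau(C_Q)$ and $\mu_\tau:=\mathbb E N_\tau\le(1-\varepsilon)n_\tau$.

If $n_\tau=1$, then $N_\tau$ is a sum of independent indicators, so

$$\mathbb E\min\{N_\tau,1\}\ge1-e^{-\mu_\tau}\ge(1-1/e)\mu_\tau.$$

If $n_\tau\ge B$, we use $\operatorname{Var}N_\tau\le q\mu_\tau$ and the inequality $(y-t)^+\le y^2/(4t)$ for $t>0$. They give

$$\mathbb E(N_\tau-n_\tau)^+\le\mathbb E(N_\tau-\mu_\tau-\varepsilon n_\tau)^+\le\frac{q\mu_\tau}{4\varepsilon n_\tau}\le\varepsilon\mu_\tau.$$

In both cases, $\mathbb E\min\{N_\tau,n_\tau\}\ge(\rho-\varepsilon)\mu_\tau$.

Call the outcome *bad* if $\sum_Qv(C_Q)>(1+\varepsilon)V+\Gamma_0c^d$. Each summand is at most $2c^d$, so every partial sum has variance at most $2c^dV$. Condition on the choice of any one cell. By Chebyshev's inequality, the outcome is then bad with probability at most

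$$\frac{2c^dV}{(\varepsilon V+c^d/\varepsilon^2)^2}\le\varepsilon.$$

Consequently,

$$\Phi:=\sum_\tau w(\tau)\min\{N_\tau,n_\tau\}-\mathbf 1_{\text{bad}}\sum_Qw(C_Q)$$

has expectation at least $(\rho-2\varepsilon)(1-5\varepsilon)\pi_\ell\ge(\rho-7\varepsilon)\pi_\ell$.

Each $v(C)$ is a bounded integer multiple of $(cR^{-2-2/\varepsilon})^d$. So all conditional expectations of $\Phi$ can be computed by convolving distributions on polynomially many integers. Fixing the cells one by one, we find an outcome with $\Phi\ge\mathbb E\Phi$.

If this outcome is bad, then $\Phi\le0$ and we return empty configurations. Otherwise we delete the surplus copies, which leaves profit $\Phi$. ∎

## 3 Objects of Bounded Width

Write $P\preceq P'$ if $P'$ contains a placement of $P$. A set of objects has *width* at most $k$ if any $k+1$ of them include two that are comparable under $\preceq$.

**Theorem 7.** For all constants $d,f,b,k$, there is a PTAS for the geometric knapsack problem on instances of width at most $k$, both under translations and under rigid motions.

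*Proof.* Let $M:=(4Bk/\varepsilon+\Gamma+1)/\varepsilon$. If $\mathrm{OPT}$ has at most $M$ objects, we find it by enumeration. Otherwise we guess the set $\mathcal S$ of its $M$ most profitable objects. Let $w_{\max}\le w(\mathrm{OPT})/M$ be the least profit in $\mathcal S$.

Among the other input objects, we keep those with profit in $[\varepsilon w_{\max}/n,\,w_{\max}]$. We round their profits down to the form $w_{\max}(1+\varepsilon)^{-j}$. This loses $O(\varepsilon)w(\mathrm{OPT})$.

We compute $\preceq$ by Fact 1, and we split the kept objects into $k$ chains by Dilworth's theorem. A *class* consists of the objects with the same chain and the same rounded profit. Sort a class as $P_1\preceq P_2\preceq\cdots$, and put

$$t_0:=0,\qquad t_{h+1}:=t_h+\max\{B,\lfloor\varepsilon t_h\rfloor\}.$$

*Group* $h$ consists of $P_{t_{h-1}+1},\dots,P_{t_h}$. We discard an incomplete last group, and replace all members of group $h$ by copies of $P_{t_h}$. This gives a multiset $\mathcal T$ in which every type has at least $B$ copies.

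Suppose $\mathrm{OPT}$ contains $m$ objects of this class, and let $h$ be maximal with $t_h\le m$. The $i$-th smallest of these objects contains a placement of $P_i$. The cardinalities of the groups do not decrease. So for each $j<h$, the copies replacing group $j$ fit into the places of group $j+1$.

This keeps all but at most $2\max\{B,\varepsilon m\}$ of the $m$ objects. Over all classes, the lost profit is at most

$$2\varepsilon\,w(\mathrm{OPT})+2Bk\sum_{j\ge0}w_{\max}(1+\varepsilon)^{-j}\le2\varepsilon\,w(\mathrm{OPT})+\frac{4Bk}{\varepsilon}w_{\max}.$$

Now apply Theorem 3 with $\rho=1$, and put an original member of the group inside each packed copy. By the choice of $M$, the profit is at least $(1-O(\varepsilon))w(\mathrm{OPT})$. ∎

If $P$ is star-shaped about $o$, then $o+\lambda(P-o)\subseteq P$ for $0<\lambda\le1$. So the scaled copies of $P$ form a chain.

**Corollary 8.** In every constant dimension, there is a PTAS for scaled copies of any constant number of fixed star-shaped objects, with or without rotations.

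So far we have used only that $K$ is compact and defined by a short formula. Theorem 7 therefore also holds for knapsacks such as balls or simplices. For polytopes under translations, all formulas that determine positions are linear, so the packing has rational coordinates.

## 4 Fat Convex Objects

We now allow arbitrarily many convex shapes. Let $\mathrm{OPT}_\gamma$ be a best packing among those that leave some axis-parallel cube of side $\gamma$ in $K$ empty. As in [1, 5], such a cube can replace resource augmentation.

**Lemma 9.** For convex objects and any constant $\gamma>0$, we can compute in polynomial time a packing of profit at least $(1-O(\varepsilon))w(\mathrm{OPT}_\gamma)$.

*Proof.* For an object $P$, take a grid of side $\varepsilon s(P)/(8fd)$. Let $\hat P$ be the interior of the convex hull of the closed grid cubes that meet the closure of $P$.

Let $o$ be the center of a ball of radius $s(P)/(4f)$ in $P$. By convexity, $o+(1+\varepsilon)(P-o)$ contains the $\varepsilon s(P)/(4f)$-neighborhood of $P$, and hence contains $\hat P$. The polytopes $\hat P$ are $2f$-fat, and up to translation and scaling there are only $O(1)$ of them.

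Let $\kappa\le\varepsilon$ be a small constant, chosen below. For some $i<1/\varepsilon$, the objects with size in $(\kappa^{i+1},\kappa^i]$ carry at most an $\varepsilon$-fraction of $w(\mathrm{OPT}_\gamma)$. We guess $i$ and discard these objects. We call the objects above this range *large* and those below it *small*.

We guess the $O(1)$ large objects of $\mathrm{OPT}_\gamma$ and replace every small input object $P$ by $\hat P$. The new instance has constant width, so Theorem 7 applies to it. It remains to bound its optimum from below.

Lay a uniformly shifted grid of side $c:=\kappa^{i+1}/\varepsilon$ over $\mathrm{OPT}_\gamma$. For a grid cube $Q$, let $Q^-$ be $Q$ shrunk about its center by the factor $1+\varepsilon$. Keep the small objects that lie in some $Q^-$. Each is kept with probability at least $1-2d\varepsilon$. Now expand every $Q^-$ to $Q$ together with its contents. Each kept object $P$ then covers a placement of $\hat P$.

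Conflicts can arise only in cubes that meet the boundary of $K$ or of a large object. By Lemma 2, these cubes have total volume $O(\kappa/\varepsilon)$. For small enough $\kappa$, this is less than the volume of the grid cubes inside the empty cube of side $\gamma$. We move their contents there. ∎

Since $\hat P$ contains the closure of $P$, all but $O(1)$ objects in this packing can be given rational translation vectors.

**Theorem 10.** For all constants $d,f,b$ and $\varepsilon>0$, there is a polynomial time $(1+1/e+\varepsilon)$-approximation for convex objects, both under translations and under rigid motions.

*Proof.* Let $P$ be an object of largest size in $\mathrm{OPT}$, and put $y:=w(\mathrm{OPT})-w(P)$. We return the better of two packings.

The first comes from Lemma 9 with $\gamma:=\varphi\varepsilon$. If $s(P)>\varepsilon$, deleting $P$ frees a cube of side $\gamma$. Otherwise, deleting all objects that meet a random cube of side $\varepsilon$ in $K$ loses only $O(\varepsilon)w(\mathrm{OPT})$ in expectation. Either way, the first packing has profit at least $y-O(\varepsilon)w(\mathrm{OPT})$.

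For the second, guess the set $\mathcal S$ consisting of $P$ and the $(\Gamma+1)/\varepsilon$ most profitable other objects of $\mathrm{OPT}$. If there are not that many, enumeration finds $\mathrm{OPT}$. Let $w_{\max}$ be the least profit in $\mathcal S\setminus\{P\}$, and let $\mathcal T$ consist of the remaining input objects of profit at most $w_{\max}$. Theorem 3 with $\rho=1-1/e$ yields profit at least

$$w(P)+(1-1/e)y-O(\varepsilon)w(\mathrm{OPT})=w(\mathrm{OPT})-y/e-O(\varepsilon)w(\mathrm{OPT}).$$

Finally, $\max\{y,\ w(\mathrm{OPT})-y/e\}\ge w(\mathrm{OPT})/(1+1/e)$. Rescaling $\varepsilon$ completes the proof. ∎

A class of objects *leaves gaps* if for each $\delta>0$ there is $\gamma(\delta)>0$ such that every packing of its members of size above $\delta$ leaves an empty cube of side $\gamma(\delta)$.

**Corollary 11.** Convex objects admit a PTAS, with or without rotations, (i) if all profits are equal, or (ii) if they come from a fixed class that leaves gaps.

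*Proof.* (i) If $\mathrm{OPT}$ has at most $1/\varepsilon$ objects, we enumerate. Otherwise $y\ge(1-\varepsilon)w(\mathrm{OPT})$ in the previous proof.

(ii) Put $\delta_0:=1$ and $\delta_{i+1}:=\min\{\delta_i/2,\ \varepsilon\gamma(\delta_i)\}$. For some $i<1/\varepsilon$, deleting the objects with size in $(\delta_{i+1},\delta_i]$ loses at most $\varepsilon w(\mathrm{OPT})$. The larger objects leave a cube of side $\gamma(\delta_i)$ empty. A random subcube of side $\varepsilon\gamma(\delta_i)$ meets each smaller object with probability $O(\varepsilon)$. Delete the objects it meets and apply Lemma 9. ∎

The polygons of [1] are fat and convex, with boundedly many edges, bounded edge length ratios, and angles at least $\pi/2+\alpha$ for a constant $\alpha>0$. They leave gaps in every orientation. Otherwise, a limit of such polygons inside $K$ would contain a corner of $K$, and it would have an angle of at most $\pi/2$ there.

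## 5 Hardness

In this section, motions are translations.

### 5.1 Polygons

**Theorem 12.** For every $d\ge2$, there are constants $f,b$ and $\delta>0$ such that it is NP-hard to approximate the geometric knapsack problem for convex polytopes within $1+\delta$. For $d=2$, this holds for inputs consisting of one axis-parallel square and of convex polygons with at most ten edges, angles at least $2\pi/3$, and edge length ratios bounded by a constant.

We reduce from 3-dimensional matching. An instance is a set of triples $E\subseteq X\times Y\times Z$ with $|X|=|Y|=|Z|=p$, where each element $u$ lies in $1\le\deg(u)\le O(1)$ triples. Petrank [20] proved that, for some $\delta_0>0$, it is NP-hard to distinguish instances with a perfect matching from those in which all matchings have size at most $(1-\delta_0)p$.

**Items.** We create items of three *kinds*: key, left and right. Each item has a horizontal and a vertical label, and labels that we do not specify are unique. A *trio* consists of three items of different kinds that share their horizontal label or share their vertical label.

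For each triple $(x,y,z)\in E$, create a key, a left and a right item. All three have this triple as their horizontal label, and their vertical labels are $x,y,z$, respectively. For each element $u$, the items with vertical label $u$ so far have a single kind. Add $\deg(u)-1$ items of each of the other two kinds with vertical label $u$.

A perfect matching yields $p$ horizontal and $3(|E|-p)$ vertical trios, all disjoint. Conversely, consider any disjoint trios. The horizontal ones correspond to a set $E'$ of triples. An element $u$ that lies in $j_u$ triples of $E'$ supports at most $\deg(u)-1-(j_u-1)^+$ vertical trios. Deleting at most $\sum_u(j_u-1)^+$ triples turns $E'$ into a matching. So the number of trios is at most $3(|E|-p)$ plus the size of a maximum matching.

Let $\eta\le10^{-3}$ be a small constant with $1/\eta\in\mathbb N$. For a multiple $m$ of $1/\eta$, define the integers

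$$N:=3+m(2+2\eta),\qquad J:=mN^{d-2}.$$

Take the least $m$ with $J\ge3|E|$. For large instances, $J\le4|E|=O(p)$. We pad the instance with $J-p$ horizontal and $J-3(|E|-p)$ vertical trios, each with its own new label. There are now $O(J)$ items, and:

- in the YES case, there are $J$ horizontal and $J$ vertical trios, all disjoint;
- in the NO case, there are at most $2J-\delta_0p$ disjoint trios.

**Polygons.** Give the $j$-th label the value $\eta\,100^{-j}$. Consider an item with horizontal value $t$ and vertical value $t'$. A left item ($\sigma=-1$) or right item ($\sigma=+1$) becomes a *tile* of profit $1$, defined by

$$0<y<1+\sigma t(2x-1),\qquad0<x<1+\sigma t'(2y-1),\qquad|x-\tfrac12|+|y-\tfrac12|<1-\eta.$$

A key has profit $5$ and is defined by

$$-t(1-2|x-1|)<y<2,\qquad-t'(1-2|y-1|)<x<2,\qquad|x-1|+|y-1|<2-\eta.$$

These are slightly perturbed squares with cut corners. They have eight or ten edges, of lengths between $\eta$ and $2$, and angles above $2\pi/3$.

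Tiles lie in $(0,1+\eta/50)^2$ and keys lie in $(-\eta/100,2)^2$. Their vertical chords have the following lengths:

- $1+\sigma t(2x-1)$ for a tile, if $x\in[2\eta,1-2\eta]$;
- $2+t(1-2|x-1|)$ for a key, if $x\in[2\eta,2-2\eta]$.

Hence their areas are at least $1-5\eta$ and $4(1-5\eta)$, respectively.

We use the knapsack $[0,N]^2$, to be rescaled at the end. One further object, the *blocker*, is a square of side $N-3$.

A horizontal trio with value $t$ fits into $[0,2+2\eta]\times[0,3]$. Translate the left tile by $(0,0)$, the key by $(\eta,1)$, and the right tile by $(1+\eta,0)$. The key then lies above the graph of $1-t+2t|x-\eta-1|$. Both tiles lie below this graph, and they are disjoint. So with the blocker at $(3,N)^2$, we can pack $m$ horizontal trios below it. By symmetry, $m$ vertical trios fit to its left. These trios have total profit $14m$.

**Lemma 13.** Every packing into $[0,N]^2$ that includes the blocker contains, for some $g$, a family of $g$ disjoint trios such that its tiles and keys have total profit at most $14m-(2m-g)/3+O(\eta m+1)$.

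*Proof.* The blocker covers $(3,N-3)^2$. Call a key *horizontal* if its $x$-projection lies in $[5,N-5]$, and *vertical* if its $y$-projection does. All but $O(1)$ keys are of exactly one of these two sorts. We analyze horizontal keys; vertical keys are symmetric.

A vertical line through a horizontal key has only length $3$ in the knapsack outside the blocker. So the translates of $[2\eta,2-2\eta]$ that belong to different horizontal keys are disjoint. Hence the total number $a$ of keys is at most $2m+O(\eta m+1)$.

Fix a horizontal key with horizontal value $t$, and shift the $x$-coordinate so that its horizontal translation is $0$. Its *core* is the strip $0.6\le x\le1.4$. No other key meets the core, since otherwise some vertical line would have two chords of length about $2$.

Suppose a tile with sign $\sigma$, horizontal value $\bar t$ and horizontal translation $\xi$ meets the core. Then $\xi\in[-0.41,1.41]$. The two chords sum to at most $3$, so

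$$\sigma\bar t\,(2(x-\xi)-1)+t\,(1-2|x-1|)\le0\qquad\text{for }x\in[0.01,1.99]\cap[\xi+0.01,\xi+0.99].\tag{3}$$

This condition is invariant under $(x,\xi,\sigma)\mapsto(2-x,1-\xi,-\sigma)$, so assume $\xi\le1/2$.

- At $x=\xi+0.99$, (3) gives $0.98\,\sigma\bar t+0.02\,t\le0$. Hence $\sigma=-1$ and $t\le49\bar t$.
- At $x=\max\{\xi,0\}+0.01$, (3) then gives $0.16\,\bar t\le t$. Distinct values differ by a factor of at least $100$, so $\bar t=t$.
- If $\xi>0$, the left side of (3) at $x=\xi+0.01$ equals $2\xi t>0$. Hence $\xi\le0$.

Thus every tile meeting the core has the horizontal label of the key. A left tile lies in $x<1.01$, and by symmetry a right tile lies in $x>0.99$.

Call the key *good* if both a left and a right tile meet its core. These three items form a trio. No tile meets two cores: parallel cores are more than $1.1$ apart, and a tile meeting two perpendicular cores would overlap the blocker. So the $g$ good keys yield $g$ disjoint trios.

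If the key is not good, a substrip of its core of width $0.39$ meets no tile. This leaves an area of more than $1/3$ uncovered, and these uncovered regions are disjoint for different keys. If $a'$ denotes the number of tiles, comparing areas gives

$$(1-5\eta)(4a+a')+\frac{a-g-O(1)}3\le N^2-(N-3)^2=12m(1+\eta)+9.$$

Therefore $5a+a'\le12m+2a/3+g/3+O(\eta m+1)$. The bound on $a$ finishes the proof. ∎

*Proof of Theorem 12.* For $d>2$, multiply the tiles and keys by $(0,1)^{d-2}$ and the blocker by $(0,N)^{d-2}$, and use the knapsack $[0,N]^d$. For all $d$, give the blocker the total profit $W=O(J)$ of all other objects. In the YES case, $N^{d-2}$ layers of the planar packing yield profit $W+14J$.

In the NO case, a packing without the blocker has profit at most $W$. Given a packing with the blocker, choose a generic $z\in(0,1)^{d-2}$ and consider the planes $\mathbb R^2\times\{z+j\}$ for $j\in\{0,\dots,N-1\}^{d-2}$. Each packed tile or key meets exactly one of them. Summing Lemma 13 over the planes bounds the profit by

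$$W+14J-\delta_0p/3+O(\eta J+J/m).$$

For small enough $\eta$ and large instances, the two cases differ by a constant factor. ∎

### 5.2 Higher dimensions

**Theorem 14.** For every $d\ge4$ and $\delta>0$, there are constants $f,b$ such that it is NP-hard to approximate the geometric knapsack problem for convex polytopes within $1+1/e-\delta$.

We start from Feige's theorem on maximum coverage [11], in the form stated in [15, Section 2]. For every $\delta>0$, it is NP-hard to distinguish set systems $(U,\mathcal F)$ in which $k$ disjoint sets cover $U$ from those in which any $k$ sets cover at most $(1-1/e+\delta)|U|$ elements. This holds when all sets have the same constant size, $|U|$ is $k$ times this size, and $|\mathcal F|=O_\delta(k)$.

On average, an element then lies in $O_\delta(1)$ sets. After deleting at most a $\delta$-fraction of the elements and rescaling $\delta$, we may assume that all set sizes and element frequencies are at most a constant $D\ge2$. We may also assume $k\le|U|$ and $k\le|\mathcal F|$.

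Our geometric constraints will concern pairs of objects, so we first turn sets into cliques. The gadget resembles the partition systems of [11].

**Lemma 15.** For every $\delta>0$, it is NP-hard to distinguish the following cases, for an integer $m$ and a graph with vertex set $V$ and maximum degree $O_\delta(1)$:

- $V$ can be covered by $m$ cliques;
- any $m$ cliques cover at most $(1-1/e+2\delta)|V|$ vertices.

*Proof.* Let $H:=\lceil D^3/\delta\rceil$, $V:=U\times[H]^D$ and $m:=kH$. For each $u\in U$, assign distinct coordinates $i(u,S)\in[D]$ to the sets $S\ni u$. For $S\in\mathcal F$ and $j\in[H]$, define the *star*

$$S^j:=\{(u,z):u\in S,\ z_{i(u,S)}=j\}.$$

Two vertices are adjacent if they lie in a common star. The degrees are bounded, and a cover of $U$ by $k$ sets gives a cover of $V$ by $m$ stars.

For the NO case, note that two distinct stars share at most $DH^{D-2}$ vertices. Let $C$ be a clique with at least two vertices that lies in no star. It is covered by the at most $D$ stars through any one of its vertices. For each such star $\Sigma$, pick $v\in C\setminus\Sigma$. Then $C\cap\Sigma$ is covered by the at most $D$ stars through $v$, all of which differ from $\Sigma$. Hence $|C|\le D^3H^{D-2}$. This bound also holds for single vertices, so $m$ cliques that lie in no star cover at most $\delta|V|$ vertices.

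Now take at most $m$ stars, and let $y_S$ be the fraction of the stars of $S$ that are taken. Then $\sum_Sy_S\le k$, and the number of covered vertices is

$$H^D\sum_{u\in U}\Bigl(1-\prod_{S\ni u}(1-y_S)\Bigr).$$

This function is nondecreasing, and it is convex in every direction that raises one coordinate and lowers another by the same amount. As in pipage rounding [2], it is therefore maximized at a $0/1$ vector with $k$ ones. So it is at most $(1-1/e+\delta)|V|$. ∎

Next we represent the graph by polytopes in the simplex $\Delta:=\{x\in\mathbb R^{d-1}:x\ge0,\ \sum_ix_i\le1\}$. We adapt the classical construction of pairwise touching polytopes from Voronoi cells of points on the moment curve; see [10].

**Lemma 16.** Let $d\ge4$. Given a graph of bounded degree, we can compute open convex polytopes $A_v\subseteq\Delta$, one for each vertex $v$, such that:

1. each $A_v$ has $O(1)$ facets and contains a ball of constant radius;
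2. the closure of each $A_v$ meets every facet of $\Delta$;
3. for $v\ne v'$, the sets $A_v$ and $A_{v'}$ are disjoint if and only if $v$ and $v'$ are adjacent.

*Proof.* Color the vertices with colors $r(v)\in[\chi]$, where $\chi=O(1)$, so that vertices at distance at most two get different colors. Put $\omega:=4\chi$. For $x\in\Delta$ and $r\in[\chi]$, let $\mu:=1-x_1-x_2-x_3$ and define

$$\psi_x(r):=\int_0^r\bigl(x_1\zeta^2(\omega-\zeta)-x_2\zeta^3+x_3(\omega-\zeta)-\mu\zeta\bigr)\,d\zeta.$$

This is an affine function of $x$. We need three families of points.

For $r,r'\in[\chi]$, let $e_1,e_2,e_3$ be the elementary symmetric functions of $r$, $(r+r')/2$ and $r'$. The vector

$$(e_1/\omega,\ 1-e_1/\omega,\ e_3/\omega,\ e_2-e_3/\omega)$$

is positive. So there is a rational interior point $x^{rr'}=x^{r'r}$ of $\Delta$ at which $(x_1,x_2,x_3,\mu)$ is proportional to it. At this point, the integrand is a positive multiple of $-(\zeta-r)(\zeta-\frac{r+r'}2)(\zeta-r')$. Hence $\psi(\zeta)$ is a constant minus a positive multiple of $(\zeta-r)^2(\zeta-r')^2$. Its maximizers on $[\chi]$ are exactly $r$ and $r'$.

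At the points

$$y^r:=(r/\omega,\,1-r/\omega,\,0,\dots,0)\qquad\text{and}\qquad z^r:=(0,0,r/\omega,0,\dots,0),$$

the integrand is $\zeta^2(r-\zeta)$ and $r-\zeta$, respectively. So $r$ is the unique maximizer at both. Every facet of $\Delta$ contains $y^r$ or $z^r$.

For $r\ne r'$, let $g_{rr'}(x):=\psi_x(r)-\psi_x(r')$. This affine function vanishes at $x^{rr'}$ and is positive at $x^{rr}$. Fix a rational affine function $h_{rr'}=h_{r'r}$ that vanishes at $x^{rr'}$ and is linearly independent of $g_{rr'}$.

Choose rational numbers $a(v,r')$ of absolute value at most a small constant $a_0$ such that, for vertices $v,v'$ of different colors,

$$a(v,r(v'))=-a(v',r(v))\quad\Longleftrightarrow\quad v\text{ and }v'\text{ are adjacent}.$$

This is possible because each vertex has at most one neighbor of each color. Give each edge its own positive number, used with opposite signs at its two ends, and use further distinct positive numbers elsewhere. For $v$ of color $r$, define

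$$A_v:=\{x\in\operatorname{int}\Delta:\ g_{rr'}(x)>a(v,r')\,h_{rr'}(x)\text{ for all }r'\ne r\}.$$

For small enough $a_0$, all these inequalities hold at $y^r$, at $z^r$, and on a fixed ball around $x^{rr}$. Moreover, all except the one for $r'$ hold near $x^{rr'}$. This gives properties 1 and 2, and it shows that polytopes of the same color intersect.

Let $v,v'$ have colors $r\ne r'$. Then $A_v$ and $A_{v'}$ lie in the half-spaces

$$g_{rr'}>a(v,r')\,h_{rr'}\qquad\text{and}\qquad g_{rr'}<-a(v',r)\,h_{rr'},$$

respectively, and coincide with them near $x^{rr'}$. Both bounding hyperplanes pass through $x^{rr'}$. If $v$ and $v'$ are adjacent, the half-spaces are opposite and hence disjoint. Otherwise they intersect arbitrarily close to $x^{rr'}$. This proves property 3. ∎

*Proof of Theorem 14.* Take an instance from Lemma 15, where we may assume $m\ge2$. For each vertex $v$, create the object $P_v:=\frac1m\bigl(A_v\times(0,1)\bigr)$ of profit $1$. Add the blocker

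$$\{x\in(0,1)^d:\ x_1+\dots+x_{d-1}>1/m\}$$

with profit $\beta|V|$, where $\beta$ is a rational number within $\delta$ of $1/e$. All objects are convex, have $O(1)$ facets, and are $O(1)$-fat.

The blocker touches all facets of $K$, so it has only one placement. It leaves the prism $\frac1m\Delta\times[0,1]$ for the other objects.

In the YES case, partition $V$ into $m$ cliques. By property 3, each clique fits into a piece of the prism of height $1/m$. The profit is $(1+\beta)|V|$.

In the NO case, a packing without the blocker has profit at most $|V|$. Consider a packing with the blocker. By property 2, no nonzero translate of $A_v$ lies in $\Delta$. So each packed $P_v$ is translated only along the last axis.

For generic $z\in(0,1)$, each packed $P_v$ meets exactly one of the hyperplanes $x_d=(z+j)/m$, where $j=0,\dots,m-1$. By property 3, the objects meeting the same hyperplane form a clique. The profit is therefore at most

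$$(\beta+1-1/e+2\delta)|V|\le(1+3\delta)|V|.$$

The ratio between the two cases tends to $1+1/e$ as $\delta\to0$. ∎

## 6 Conclusion

A bounded number of star-shaped shapes suffices for a PTAS. Fatness and convexity alone give the ratio $1+1/e+\varepsilon$, and under translations this is optimal in every dimension $d\ge4$.

For $d\in\{2,3\}$, we exclude a PTAS but do not determine the best ratio. Our lower bounds do not cover rotations. The exponent of our running time depends on $\varepsilon$, and it would be interesting to remove this dependence in Theorem 7. We also do not resolve the question of [1, 19] whether disk packings can always be given rational coordinates.
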